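\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Sch}{\mathrm{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title[Optimal error estimates for a Lagrangian discretization of the PME]{Optimal error estimates for a Lagrangian particle discretization of the Porous Medium Equation}
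\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nearest neighbor particle scheme for the one-dimensional porous medium equation $\partial_t\rho=\partial_{xx}\rho^m$, for which Di Francesco and Matthes proved a discrete Aronson--B\'enilan estimate and convergence without a rate. For every $m>1$ and every initial probability measure, we show that each particle stays within distance $C(N^{1-m}t)^{1/(m+1)}$ of the exact Lagrangian trajectory, where $N+1$ is the number of particles and $C$ depends only on $m$. This includes the free boundary. We also estimate the error in all $p$-Wasserstein distances, $1\le p\le\infty$; for compactly supported data it is of order $1/N$ if $p=1$. All exponents are optimal. In addition, we obtain the asymptotically sharp constants in the discrete decay and propagation estimates, and we prove convergence assuming only narrow convergence of the initial data.
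\end{abstract}

\maketitle

\section{Introduction}

The porous medium equation on the real line,
\begin{equation}\label{eq:PME}
\partial_t\rho=\partial_{xx}\rho^m\,,\qquad m>1,
\end{equation}
is the prototype of a diffusion that degenerates at vacuum. Its solutions propagate with finite speed and are in general not smooth across the boundary of their support. This free boundary may stay at rest for some time before it moves, and different components of the support may collide; see the monograph \cite{Vazquez}. Each of these features is an obstacle to the error analysis of numerical methods.

Lagrangian methods are a natural choice for \eqref{eq:PME}, since the free boundary is itself a particle trajectory. The simplest one moves $N+1$ ordered particles according to
\begin{equation}\label{eq:scheme_intro}
\dot x^{(N)}_i=-N\big((R^{(N)}_{i+1})^m-(R^{(N)}_i)^m\big),\qquad R^{(N)}_k=\frac{1}{N(x^{(N)}_k-x^{(N)}_{k-1})}\,,
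\end{equation}
where $i=0,\dots,N$, $k=1,\dots,N$, and $R^{(N)}_0=R^{(N)}_{N+1}=0$. With the particles one associates a density and an empirical measure,
\begin{equation}\label{eq:reconstructions}
\rho^{(N)}(t)=\sum_{k=1}^NR^{(N)}_k(t)\mathbf 1_{[x^{(N)}_{k-1}(t),x^{(N)}_k(t))}\,,\qquad \mu^{(N)}(t)=\frac1{N+1}\sum_{i=0}^N\delta_{x_i^{(N)}(t)}\,.
\end{equation}
The scheme goes back to \cite{Russo,GT}. See \cite{BDP} for earlier numerical work in Lagrangian coordinates, and \cite{MO} for the convergence of a related variational scheme away from vacuum.

Di Francesco and Matthes \cite{DFM} recently proved that \eqref{eq:scheme_intro} satisfies the Aronson--B\'enilan estimate \cite{AB} with the same constant as in the continuum:
\begin{equation}\label{eq:AB_intro}
N^2R_k\big(R_{k+1}^m+R_{k-1}^m-2R_k^m\big)\ge-\frac1{(m+1)t}\,.
\end{equation}
From it they derived an $L^\infty$ decay estimate and a bound on the growth of the support, with the right powers of $t$ but without the optimal constants. They also showed that $\rho^{(N)}$ converges in $L^1$ for integrable initial data, provided that the initial particles occupy an interval of length $o(\sqrt N)$. Their proof is by compactness. It gives neither a rate nor the convergence of the free boundary.

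The error estimates that we know of for Lagrangian discretizations of \eqref{eq:PME} concern smooth solutions \cite{DLWY,GMN}. For a variant of \eqref{eq:scheme_intro}, Fischer and Matthes \cite{FM} proved that, if the datum is flat enough at an edge of its support, then the outermost particle moves by $O(N^{-(m-1)/(m+1)})$ during an initial time interval. This is the closest quantitative result, and its exponent will reappear below. For Eulerian methods, errors of the free boundary were estimated in \cite{DBH,HL}. The result of \cite{DBH} is for a Lipschitz continuous initial pressure with connected support, and its extension to colliding supports in \cite{Mon} comes without a rate. Convergence to \eqref{eq:PME} of particles with hypersingular Riesz interaction, for well-prepared data and again without a rate, is proved in \cite{MS}.

\medskip
The main purpose of this paper is to determine the rate of convergence of \eqref{eq:scheme_intro} with no assumption on the solution. We prove that all particles, including the two that represent the free boundary, follow the exact Lagrangian trajectories up to an error
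\begin{equation}\label{eq:rate_intro}
C\,N^{-\frac{m-1}{m+1}}\,t^{\frac1{m+1}}\,,
\end{equation}
where $C$ depends only on $m$. This holds for all $N$ and $t$ and for arbitrary measures as initial data, hence also during waiting times and through collisions of interfaces. For particles starting in a bounded interval, the error generated by the scheme in the $p$-Wasserstein distance is of order $N^{-\gamma_p}$, with
\begin{equation}\label{eq:gamma}
\gamma_p=\frac{m-1}{m+1}+\frac{2}{p(m+1)}\,,\qquad 1\le p\le\infty\,.
\end{equation}
In particular $\gamma_1=1$ and $\gamma_2=m/(m+1)$. None of these exponents can be improved uniformly in the data. Along the way we recover the optimal constants in the two a priori estimates of \cite{DFM} as $N\to\infty$, and we remove the restrictions on the data from their convergence theorem. We do not address rates for the density in Lebesgue norms.

The material is organized in the following way.
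\begin{itemize}
\item Section \ref{sec:prelim} fixes the setting, explains the strategy, and states the results, Theorems \ref{thm:main}--\ref{thm:conv}.
\item Section \ref{sec:basic} contains the basic properties of the scheme and the sharp constants (Theorem \ref{thm:sharp}).
\item Section \ref{sec:conv} proves convergence for arbitrary data (Theorem \ref{thm:conv}).
\item Sections \ref{sec:Linfty} and \ref{sec:L1} are the core of the paper. They estimate, in $L^\infty$ and in $L^1$, the effect of splitting every particle in two.
\item Section \ref{sec:error} deduces the error estimates (Theorem \ref{thm:main}), and Section \ref{sec:optimal} shows their optimality (Theorem \ref{thm:optimal}).
\end{itemize}

Throughout, $\alpha=1/(m+1)$, so that $1-\alpha=m\alpha$. The letters $C$ and $c$ denote positive constants that depend only on $m$ and may change from line to line. We write $a_\pm=\max\{\pm a,0\}$, and particle configurations are set in boldface.

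\section{Preliminary concepts and statement of the main results}\label{sec:prelim}

\subsection{Probability measures, pseudo-inverses, solutions}

For a probability measure $\mu\in\mathcal P(\R)$, let $X_\mu(z)=\inf\{x:\mu((-\infty,x])>z\}$, $z\in(0,1)$, be its right-continuous pseudo-inverse. The Wasserstein distances are
\[
d_p(\mu,\eta)=\|X_\mu-X_\eta\|_{L^p(0,1)}\in[0,\infty]\,,\qquad 1\le p\le\infty\,,
\]
and $d_1$ is also the $L^1$ distance of the distribution functions. Narrow convergence is equivalent to convergence of the pseudo-inverses at all continuity points of the limit.

A \emph{solution} of \eqref{eq:PME} with datum $\bar\rho\in\mathcal P(\R)$ is a narrowly continuous curve $\rho:[0,\infty)\to\mathcal P(\R)$ with $\rho(0)=\bar\rho$, whose density belongs to $L^\infty((\tau,T)\times\R)\cap L^m((0,T)\times\R)$ for all $0<\tau<T$ and satisfies \eqref{eq:PME} in the sense of distributions. By Pierre's theorem \cite{Pierre} there is at most one solution; existence also follows from Section \ref{sec:conv}. We put
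\[
X(t,z)=X_{\rho(t)}(z)\,,\qquad \bar X=X_{\bar\rho}\,.
\]
The curves $t\mapsto X(t,z)$ are the Lagrangian trajectories, and $X(t,0+)$, $X(t,1-)$ are the edges of the support.

The Barenblatt profile of unit mass is
\[
B(x)=\Big(C_m^{m-1}-\frac{m-1}{2m(m+1)}x^2\Big)_+^{1/(m-1)},
\]
where $C_m$ is fixed by $\int B=1$. We denote its support by $[-\zeta_m,\zeta_m]$. For $M>0$, the profile $B_M(x)=M^{2\alpha}B(M^{-(m-1)\alpha}x)$ has mass $M$ and satisfies $(B_M^m)'=-\alpha xB_M$. The function $t^{-\alpha}B_M(t^{-\alpha}x)$ solves \eqref{eq:PME} with datum $M\delta_0$, and its support has radius $\zeta_m\,\eps(M,t)$, where
\begin{equation}\label{eq:eps}
\eps(M,t)=(M^{m-1}t)^{\alpha}\,.
\end{equation}

\subsection{Definition of the particle scheme}

It is convenient to treat the number $n\ge2$ of particles and their mass $h>0$ as independent parameters. By $\Sch(n,h)$ we denote the following system for $\bx=(x_0,\dots,x_{n-1})$:
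\begin{equation}\label{eq:scheme}
\dot x_i=\frac{w_i-w_{i+1}}h\,,\qquad w_k=u_k^{-m},\quad u_k=\frac{x_k-x_{k-1}}h\quad(1\le k\le n-1),\qquad w_0=w_n=0\,.
\end{equation}
Thus \eqref{eq:scheme_intro} is $\Sch(N+1,1/N)$. Changing $h$ only rescales time:
\begin{equation}\label{eq:timechange}
\text{if $\bx(t)$ solves $\Sch(n,1)$, then $\bx(h^{m-1}t)$ solves $\Sch(n,h)$.}
\end{equation}
We shall see in Section \ref{sec:basic} that the flow is global and extends continuously to all ordered initial configurations. Particles are therefore allowed to coincide at $t=0$.

We write $\cL[\bx]=x_{n-1}-x_0$ for the length of a configuration. On $[0,nh)$ we define a step function and its primitive by
\[
\cX[\bx](z)=x_i\quad\text{for }z\in[ih,(i+1)h)\,,\qquad \cY[\bx](z)=\int_0^z\cX[\bx](s)\dd s\,.
\]
If $nh=1$, then $\cX[\bx]$ is the pseudo-inverse of the empirical measure of $\bx$. Along \eqref{eq:scheme}, the time derivative of $\cY[\bx](kh)$ is $-w_k$.

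\subsection{Finite difference operators}

For $F=(F_0,\dots,F_n)$ and $1\le k\le n-1$, let $\Delta_kF=F_{k+1}+F_{k-1}-2F_k$. Unless stated otherwise, sums over $k$ run over these interior indices. If $F$ and $G$ vanish at $k=0$ and $k=n$, then
\begin{equation}\label{eq:byparts}
\sum_kG_k\Delta_kF=\sum_kF_k\Delta_kG=-\sum_{i=0}^{n-1}(F_{i+1}-F_i)(G_{i+1}-G_i)\,.
\end{equation}
Given weights $\nu_1,\dots,\nu_{n-1}>0$, we consider the \emph{weighted system}
\begin{equation}\label{eq:weighted}
\dot Y_k=-w_k\quad(0\le k\le n),\qquad w_k=u_k^{-m},\quad u_k=\frac{\Delta_kY}{\nu_k}\quad(1\le k\le n-1),\qquad w_0=w_n=0\,.
\end{equation}
For $\nu\equiv1$ this is $\Sch(n,1)$, written for $Y_k=\cY[\bx](k)$. The linearization of \eqref{eq:weighted} along a solution is
\begin{equation}\label{eq:H}
(\sH g)_k=\dot g_k-b_k\Delta_kg\,,\qquad b_k=\frac{m}{\nu_k}\,w_k^{1+1/m}\,.
\end{equation}
We use the \emph{maximum principle} in the following form. Let $g$ be $C^1$ on $[\tau,T]$, with $g\le0$ for $t=\tau$ and for $k\in\{0,n\}$. If $\sH g\le0$ wherever $g>0$, then $g\le0$. Indeed, $g-\eta(t-\tau)$ cannot have a positive maximum for any $\eta>0$.

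\subsection{Heuristics}

The quantity \eqref{eq:rate_intro} is a multiple of $\eps(1/N,t)$, the distance over which the mass of a single particle would spread under \eqref{eq:PME}. An isolated particle does not move, so no smaller error can be expected. Our claim is that these errors do not accumulate, neither over the particles nor in time.

To prove it, we compare the scheme with the one obtained by splitting each particle in two, and then sum a geometric series. The two schemes are connected by a path of weighted systems \eqref{eq:weighted}, along which the weights of the odd nodes tend to zero. The derivative of $Y$ along the path solves a linear equation with an oscillating source. After subtracting a corrector, the main source term left is the time derivative of a truncation of $u$. The Aronson--B\'enilan estimate bounds its positive part. The negative part has no useful pointwise bound, as it is large where a front passes. We control it through the adjoint equation, in which it appears with a favorable sign. The combination of a one-sided bound with a dual problem is in the spirit of \cite{NT} and of the adjoint method of \cite{Evans}.

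\subsection{Statement of the main results}

In the following statements, $\bx^{(N)}(t)$ is the solution of \eqref{eq:scheme_intro} with initial positions $\bar x_0\le\dots\le\bar x_N$, and $\rho$ is the solution of \eqref{eq:PME} with datum $\bar\rho$. We set
\[
\eps_N(t)=N^{-\frac{m-1}{m+1}}t^{\frac1{m+1}},\qquad \ell(t)=\bar x_N-\bar x_0+t^{\frac1{m+1}},\qquad I_i=\Big(\frac i{N+1},\frac{i+1}{N+1}\Big).
\]

\begin{theorem}[Error estimates]\label{thm:main}
There is a constant $C$, depending only on $m>1$, such that the following holds for all $\bar\rho\in\mathcal P(\R)$, $N\ge1$ and $t>0$.
\begin{itemize}
\item[(a)] If $\inf_{I_i}\bar X\le\bar x_i\le\sup_{I_i}\bar X$ for all $i$, then
\begin{equation}\label{eq:main_a}
|x_i^{(N)}(t)-X(t,z)|\le|\bar x_i-\bar X(z)|+C\eps_N(t)\qquad\text{for all $i$ and all }z\in I_i\,.
\end{equation}
\item[(b)] For arbitrary initial positions and every $p\in[1,\infty]$,
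\begin{equation}\label{eq:main_b}
d_p\big(\mu^{(N)}(t),\rho(t)\big)\le d_p\big(\mu^{(N)}(0),\bar\rho\big)+C\,\eps_N(t)^{1-\frac1p}\min\Big\{\eps_N(t),\frac{\ell(t)}N\Big\}^{\frac1p}.
\end{equation}
\end{itemize}
\end{theorem}

The choice $\bar x_i=\bar X(z_i)$ with $z_i\in I_i$ is possible for every $\bar\rho$, and it gives $|x_i^{(N)}(t)-X(t,z_i)|\le C\eps_N(t)$. For fixed $t$ and bounded $\ell(t)$, the last term in \eqref{eq:main_b} is $O(N^{-\gamma_p})$. For the \emph{support preserving sampling} of \cite{DFM}, namely $\bar x_0=\bar X(0+)$ and $\bar x_i=\bar X(\frac iN-)$ for $i\ge1$, we obtain the following.

\begin{corollary}[Free boundary and first order convergence]\label{cor}
Let $\bar\rho\in\mathcal P(\R)$ have compact support, and use the support preserving sampling. Then, for all $N\ge1$ and $t>0$,
\begin{gather*}
|x_0^{(N)}(t)-\inf\supp\rho(t)|+|x_N^{(N)}(t)-\sup\supp\rho(t)|\le C\eps_N(t)\,,\\
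\max_{1\le i\le N}\big|x_i^{(N)}(t)-X(t,\tfrac iN-)\big|\le C\eps_N(t)\,,\qquad
d_1\big(\rho^{(N)}(t),\rho(t)\big)\le \frac CN\big(\diam\supp\bar\rho+t^\alpha\big)\,.
\end{gather*}
\end{corollary}

\begin{theorem}[Optimality of the rates]\label{thm:optimal}
Let $m>1$.
\begin{itemize}
\item[(a)] Let $\bar\rho(x)=\frac{m+1}{m-1}x^{2/(m-1)}\mathbf 1_{[0,1]}(x)$, and use the support preserving sampling. There is $T_*>0$ such that, for all $N\ge1$ and $0<t<T_*$,
\[
|x_0^{(N)}(t)-\inf\supp\rho(t)|\ge\tfrac12\big[(1+2(m+1)t)^\alpha-1\big]N^{-\frac{m-1}{m+1}}\,.
\]
\item[(b)] For every $N\ge1$ there are initial positions in $[0,6\zeta_m]$ such that, for $\bar\rho=\mu^{(N)}(0)$ and all $p\in[1,\infty]$, one has $d_p(\mu^{(N)}(1),\rho(1))\ge cN^{-\gamma_p}$.
\end{itemize}
\end{theorem}

The next two results are used in the proof of Theorem \ref{thm:main}. They are to be compared with Theorems 2--4 of \cite{DFM}.

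\begin{theorem}[Decay and propagation with sharp constants]\label{thm:sharp}
For all $t>0$,
\[
\max_kR_k^{(N)}(t)\le C_m\big(1+\tfrac1N\big)^{2\alpha}t^{-\alpha},\qquad
\cL[\bx^{(N)}(t)]\le\cL[\bx^{(N)}(0)]+2\zeta_m\big(1+\tfrac1N\big)^{(m-1)\alpha}t^\alpha\,.
\]
Neither $C_m$ nor $\zeta_m$ can be replaced by a smaller constant independent of $N$.
\end{theorem}

\begin{theorem}[Convergence for arbitrary data]\label{thm:conv}
Let $\bar\rho\in\mathcal P(\R)$, and assume only that $\mu^{(N)}(0)\to\bar\rho$ narrowly. Then $\rho^{(N)}(t)\to\rho(t)$ in $L^q(\R)$ for every $t>0$ and every $q\in[1,\infty]$. In particular, $\rho^{(N)}\to\rho$ in $L^1([0,T]\times\R)$ for every $T>0$.
\end{theorem}

\section{Well posedness of the scheme and proof of Theorem \ref{thm:sharp}}\label{sec:basic}

We need \eqref{eq:AB_intro} for arbitrary weights. For $\nu\equiv1$ the following lemma is due to \cite{DFM}. The proof below is an infinitesimal form of the homogeneity argument of B\'enilan and Crandall \cite{BC}.

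\begin{lemma}[Aronson--B\'enilan estimate]\label{lem:AB}
If $\Delta_kY(0)>0$ for all $k$, then \eqref{eq:weighted} has a unique global solution. It satisfies $\nu_k\dot u_k=-\Delta_kw$ and $\sH w=0$, and for $t>0$
\begin{equation}\label{eq:AB}
\dot u_k\le\frac{\alpha u_k}t\,,\qquad \dot w_k\ge-\frac{m\alpha w_k}{t}\,,\qquad \dot b_k\ge-\frac{b_k}t\,.
\end{equation}
\end{lemma}

\begin{proof}
The two identities follow directly from \eqref{eq:weighted}. By the maximum principle $w$ is bounded, so $u_k$ stays away from zero. Moreover $\nu_k\dot u_k\le2w_k$, so $u_k$ grows at most linearly. The solution is therefore global.

The three inequalities in \eqref{eq:AB} are equivalent. Differentiating $\sH w=0$ gives $\sH\dot w=(1+\frac1m)\dot w^2/w$. Hence $q=t\dot w+m\alpha w$ solves
\[
\sH q=\frac{\dot w}{m\alpha w}\,q\,,\qquad q_0=q_n=0\,.
\]
This is a linear system with nonnegative off-diagonal coefficients, and $q(0)\ge0$. Thus $q\ge0$.
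\end{proof}

By \eqref{eq:timechange}, the scheme $\Sch(n,h)$ is globally well posed for strictly ordered data, and
\begin{equation}\label{eq:ABh}
-h^{-2}\Delta_kw=\dot u_k\le\frac{\alpha u_k}{t}\,.
\end{equation}
The contraction property in the next lemma is well known, see \cite{GT,DFM}.

\begin{lemma}[Contraction and comparison]\label{lem:contraction}
Let $\bx,\bx'$ solve $\Sch(n,h)$.
\begin{itemize}
\item[(a)] For $1\le p\le\infty$, the norm $\|\bx(t)-\bx'(t)\|_{\ell^p}$ is nonincreasing. If the strictly ordered curve $\bx'$ solves the scheme only up to an additive error $f(t)$, this norm increases by at most $\int\|f\|_{\ell^p}\dd t$.
\item[(b)] Let $r\ge1$. If $x_{j-r}\le x'_j$ for $r\le j\le n-1$ at $t=0$, then the same holds for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $u\mapsto u^{-m}$ is decreasing, $e=\bx-\bx'$ solves a system
\begin{equation}\label{eq:ds}
\dot e_i=a_{i+1}(t)(e_{i+1}-e_i)-a_i(t)(e_i-e_{i-1})\,,\qquad a_k\ge0,\quad a_0=a_n=0\,.
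\end{equation}
Its evolution matrices are doubly stochastic, so they contract every $\ell^p$ norm. With Duhamel's formula this gives (a). The differences $x_{j-r}-x_j'$, $r\le j\le n-1$, solve a system of the same form, with the additional terms $-w'_r/h$ for $j=r$ and $-w_{n-r}/h$ for $j=n-1$. These are nonpositive, which gives (b).
\end{proof}

\begin{lemma}[Comparison with the Barenblatt profile]\label{lem:barenblatt}
Every solution of $\Sch(n,h)$ satisfies
\begin{equation}\label{eq:apriori}
u_k(t)^{-1}\le C_m(nh)^{2\alpha}t^{-\alpha}\,,\qquad |\dot x_i(t)|\le\alpha\zeta_m\frac{\eps(nh,t)}t\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and $2\le J\le n$, and let $M=Jh$. Let $\Xi$ be the inverse, defined on $[0,M]$, of the distribution function of $B_M$, and put $W=B_M(\Xi)^m$. Then
\[
W(0)=W(M)=0\,,\qquad W'=-\alpha\Xi\,,\qquad W''=-\alpha W^{-1/m}\,.
\]
So $W$ is concave and $W^{-1/m}$ is convex. A second difference quotient is an average of the second derivative against a symmetric hat function. By Jensen's inequality, $W_k=W(kh)$ therefore satisfies
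\[
-h^{-2}\Delta_kW\ge\alpha W_k^{-1/m}\,,\qquad 1\le k\le J-1\,.
\]
Let $f_k=t^{m\alpha}(w_k-w_J)$ for $0\le k\le J$, so that $f_0\le0=f_J$. By \eqref{eq:ABh}, $-h^{-2}\Delta_kf\le\alpha f_k^{-1/m}$ whenever $f_k>0$. At a positive maximum of $f_k-W_k$ we would get
\[
0\le-h^{-2}\Delta_k(f-W)\le\alpha\big(f_k^{-1/m}-W_k^{-1/m}\big)<0\,.
\]
Hence $w_k-w_J\le t^{-m\alpha}W(kh)$. For $J=n$ this is the first bound in \eqref{eq:apriori}. For $k=J-1$ it gives
\[
\dot x_{J-1}\le t^{-m\alpha}\frac{W(M-h)}h\le t^{-m\alpha}\max|W'|=\alpha\zeta_m\frac{\eps(M,t)}t\,.
\]
Since $\dot x_0\le0$, all velocities are bounded above as claimed. The lower bound follows by reflection.
\end{proof}

By Lemma \ref{lem:contraction}(a), the flow extends continuously to all ordered initial configurations. By \eqref{eq:apriori}, the extended trajectories are strictly ordered for $t>0$, and they solve \eqref{eq:scheme} there. Inequality \eqref{eq:ABh} and Lemmas \ref{lem:contraction} and \ref{lem:barenblatt} pass to the limit.

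\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Use \eqref{eq:apriori} with $nh=1+1/N$, and integrate the velocity bound in time. For the last assertion, let all particles start at the origin. By Theorem \ref{thm:conv}, whose proof uses only \eqref{eq:apriori}, $\rho^{(N)}(t)$ converges uniformly to $t^{-\alpha}B(t^{-\alpha}\cdot)$. This function has maximum $C_mt^{-\alpha}$ and a support of length $2\zeta_mt^\alpha$.
\end{proof}

We also need a local version of the velocity bound.

\begin{lemma}\label{lem:velocity}
Let $\bx$ solve $\Sch(n,h)$, let $r\ge1$ and $t>0$, and put $\eps=\eps(rh,t)$. If $j<r$, or if $x_j(t)-x_{j-r}(t)>\eps$, then $\dot x_j(t)\le C\eps/t$.
\end{lemma}

\begin{proof}
Let $i_0$ be the smallest index with $x_j-x_{i_0}\le\eps$. By hypothesis, $j-i_0+1\le r$. We may assume that $v=\dot x_j-\alpha\eps/t$ is positive. By \eqref{eq:ABh}, $\dot x_i\ge v$ for $i_0\le i\le j$. For these $i$,
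\[
w_i=w_{j+1}+h\sum_{k=i}^j\dot x_k\ge(j-i+1)hv\,.
\]
In particular $w_{i_0}>0$, so $i_0\ge1$. The minimality of $i_0$ gives
\[
\eps<x_j-x_{i_0-1}=h\sum_{i=i_0}^jw_i^{-1/m}\le v^{-1/m}\int_0^{rh}z^{-1/m}\dd z=\frac m{m-1}\,v^{-1/m}(rh)^{1-1/m}.
\]
Thus $v\le C(rh)^{m-1}\eps^{-m}=C\eps/t$.
\end{proof}

\begin{lemma}[Pointwise stability]\label{lem:local}
Let $\bx,\bx'$ solve $\Sch(n,h)$, and let $x_{j-r}(0)\le x_j'(0)$ for $r\le j\le n-1$. Then, for all $j$ and $t$,
\[
x_j(t)-x'_j(t)\le\big(x_j(0)-x_j'(0)\big)_++C\eps(rh,t)\,.
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps(rh,t)$, and suppose that $x_j-x_j'>\eps$ at time $t$. By Lemma \ref{lem:contraction}(b), either $j<r$ or $x_j-x_{j-r}>\eps$. Likewise, either $j+r>n-1$ or $x'_{j+r}-x_j'>\eps$. Lemma \ref{lem:velocity} and its reflection yield $\dot x_j-\dot x_j'\le K\dot\eps$, with a constant $K\ge1$ depending only on $m$. Hence $x_j-x_j'-K\eps$ is nonincreasing wherever it is positive.
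\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

Theorem \ref{thm:conv} is a special case of the next proposition; the convergence in $L^1([0,T]\times\R)$ then follows by dominated convergence.

\begin{proposition}\label{prop:conv}
Consider solutions of $\Sch(n,h)$ along a sequence with $n\to\infty$ and $nh\to1$. Let $\mu^n=\frac1n\sum_i\delta_{x_i}$ and $\rho^n=\sum_ku_k^{-1}\mathbf 1_{[x_{k-1},x_k)}$. If $\mu^n(0)\to\bar\rho\in\mathcal P(\R)$ narrowly, then for every $t>0$ we have $\mu^n(t)\to\rho(t)$ narrowly and $\rho^n(t)\to\rho(t)$ in $L^q(\R)$, $1\le q\le\infty$, where $\rho$ is the solution with datum $\bar\rho$.
\end{proposition}

\begin{proof}
By \eqref{eq:apriori}, $d_\infty(\mu^n(t),\mu^n(s))\le C|t^\alpha-s^\alpha|$. The curves $\mu^n$ are thus equicontinuous, and tight on bounded time intervals. Along a subsequence they converge narrowly, for every $t\ge0$, to a narrowly continuous curve $\rho$ in $\mathcal P(\R)$ with $\rho(0)=\bar\rho$. The distribution functions of $\mu^n(t)$ and $\rho^n(t)$ differ by at most $h+|nh-1|$. So $\rho^n(t)\to\rho(t)$ narrowly as well.

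Fix $t>0$. By \eqref{eq:apriori}, $\rho^n(t)\le Ct^{-\alpha}$, and the jumps of $\rho^n(t)^m$ are at most $Cht^{-m\alpha}$. An interval $[y,y']$ contains at most $1+Ct^{-\alpha}(y'-y)/h$ particles. Therefore
\begin{equation}\label{eq:modulus}
|\rho^n(t,y)^m-\rho^n(t,y')^m|\le Ct^{-m\alpha}\big(h+t^{-\alpha}|y-y'|\big)\,.
\end{equation}
By the Arzel\`a--Ascoli argument, $\rho(t)$ has a continuous density, to which $\rho^n(t)$ converges locally uniformly. The masses converge, so Scheff\'e's lemma gives convergence in $L^1(\R)$. Together with \eqref{eq:modulus}, this implies convergence in $L^\infty(\R)$, hence in every $L^q(\R)$.

For $\varphi\in C_c^\infty(\R)$, a summation by parts gives, as in \cite{DFM},
\[
\ddt\,h\sum_i\varphi(x_i)=\sum_kw_k\big(\varphi'(x_k)-\varphi'(x_{k-1})\big)=\int_\R\varphi''(\rho^n)^m\dd x\,.
\]
The bound $\int(\rho^n)^m\dd x\le Ct^{-(m-1)\alpha}$ is integrable at $t=0$, so we can integrate in time and pass to the limit. Thus $\rho$ is a solution with datum $\bar\rho$. By uniqueness, the whole sequence converges.
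\end{proof}

\section{Uniform estimate under refinement}\label{sec:Linfty}

The \emph{refinement} of a solution $\bx$ of $\Sch(n,h)$ is the solution $\bx^\sharp$ of $\Sch(2n,h/2)$ with
\[
x^\sharp_{2i}(0)=x^\sharp_{2i+1}(0)=x_i(0)\,,\qquad 0\le i\le n-1\,.
\]
This section is devoted to the following estimate.

\begin{proposition}\label{prop:Linfty}
For every solution $\bx$ of $\Sch(n,h)$ and every $t>0$,
\[
\big\|\cY[\bx(t)]-\cY[\bx^\sharp(t)]\big\|_{L^\infty}\le Ch\,\eps(h,t)\,,\qquad \big\|\cX[\bx(t)]-\cX[\bx^\sharp(t)]\big\|_{L^\infty}\le C\eps(h,t)\,.
\]
\end{proposition}

We work with \eqref{eq:weighted} on the nodes $k=0,\dots,2n$, with the weights
\begin{equation}\label{eq:sigma}
\nu_k=\sigma\quad\text{for odd }k\,,\qquad\nu_k=2-\sigma\quad\text{for even }k\,,\qquad 0<\sigma\le1\,.
\end{equation}
The value $\sigma=1$ gives $\Sch(2n,1)$, and the limit $\sigma\to0$ will give $\Sch(n,2)$.

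\subsection{An estimate for the linearized equation}

Fix $\sigma$, a solution of \eqref{eq:weighted} with the weights \eqref{eq:sigma}, and a time $\tau>0$. For a continuous source $f$, let $\sP[f]$ be the solution $\phi$ of $\sH\phi=f$ on $[\tau,2\tau]$ that vanishes for $t=\tau$ and for $k\in\{0,2n\}$. The operator $\sP$ is linear and preserves order. We set
\begin{equation}\label{eq:lambda}
\lambda=(\sigma/\tau)^{m\alpha}\,,\qquad\text{so that}\quad\lambda^{1+1/m}=\sigma/\tau\,.
\end{equation}

\begin{lemma}\label{lem:key}
For $\Lambda\ge\lambda$, let $f^\Lambda_k=\Lambda^{-1}(\dot w_k)_+\,(1-w_k/\Lambda)_+$. Then
\[
0\le\sP[f^\Lambda]\le C\sigma^{-\alpha}(\Lambda/\lambda)^{1/(2m)}\,.
\]
\end{lemma}

\begin{proof}
Write $f=f^\Lambda$ and $\phi=\sP[f]$. We may assume that $\Phi=\max\phi$ is positive. Since $f$ vanishes where $w>\Lambda$, the maximum principle shows that $\phi$ is bounded by its maximum over the set of interior points with $w\le\Lambda$. So there are $k_0$ and $T\in(\tau,2\tau]$ with
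\[
\phi_{k_0}(T)=\Phi\,,\qquad w_{k_0}(T)\le\Lambda\,.
\]

\noindent\textbf{Localization.} Let $\beta=m\sigma^{-1}(4\Lambda)^{1+1/m}$, so that $b_k\le\beta$ wherever $w_k\le4\Lambda$. Define $r\ge1$ by
\begin{equation}\label{eq:r}
r^2=8\beta\tau=8m(4\Lambda/\lambda)^{1+1/m}\,.
\end{equation}
Split $\phi=\phi^{\rm in}+\phi^{\rm out}$, where $\phi^{\rm in}=\sP[f\mathbf 1_{|k-k_0|<r}]$. Note that $0\le\phi^{\rm out}\le\Phi$. Consider the nonnegative barrier
\[
\Psi_k(t)=\frac{w_k(t)}{4\Lambda}+\frac{(k-k_0)^2+2\beta(t-\tau)}{r^2}\,.
\]
Wherever $\phi^{\rm out}>\Phi\Psi$ we have $\Psi<1$, hence $|k-k_0|<r$ and $w_k<4\Lambda$. At such points $\sH\phi^{\rm out}=0$, while $\sH w=0$ gives $\sH\Psi=2(\beta-b_k)/r^2\ge0$. By the maximum principle, $\phi^{\rm out}\le\Phi\Psi$. Since $\Psi_{k_0}(T)\le\frac14+\frac14$, we conclude that
\begin{equation}\label{eq:localized}
\Phi\le2\phi^{\rm in}_{k_0}(T)\,.
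\end{equation}

\noindent\textbf{The adjoint equation.} On $[\tau,T]$, let $G$ solve $\dot G_k=-\Delta_k(bG)$, with $bG=0$ at the two boundary nodes and $G_k(T)=\mathbf 1_{k=k_0}$. Then $G\ge0$, and \eqref{eq:byparts} gives
\begin{equation}\label{eq:duhamel}
\phi^{\rm in}_{k_0}(T)=\int_\tau^T\sum_{|k-k_0|<r}f_kG_k\dd t\,.
\end{equation}
Let $E=\sum_kb_k^\alpha G_k^{1+\alpha}$. By \eqref{eq:byparts}, $\sum_k(b_kG_k)^\alpha\Delta_k(bG)\le0$. Therefore
\[
\ddt(t^\alpha E)\ge\alpha t^\alpha\sum_k\Big(\frac{\dot b_k}{b_k}+\frac1t\Big)b_k^\alpha G_k^{1+\alpha}\ge\alpha t^\alpha\sum_k\Big(\frac{\dot b_k}{b_k}\Big)_+b_k^\alpha G_k^{1+\alpha}\,,
\]
where the second inequality is due to \eqref{eq:AB}. We have $b_k^\alpha=(m/\nu_k)^\alpha w_k^{1/m}$, so $E(T)\le C\sigma^{-\alpha}\Lambda^{1/m}$. Moreover, where $w_k\le\Lambda$,
\[
f_k\le\Big(\frac{\dot b_k}{b_k}\Big)_+\frac{w_k}\Lambda\le\Big(\frac{\dot b_k}{b_k}\Big)_+\Big(\frac{w_k}\Lambda\Big)^{1/m}\le C\Lambda^{-1/m}\Big(\frac{\dot b_k}{b_k}\Big)_+b_k^\alpha\,,
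\]
and $f_k=0$ elsewhere. Integrating in time, we obtain
\begin{equation}\label{eq:adjoint}
\int_\tau^T\sum_kf_kG_k^{1+\alpha}\dd t\le C\sigma^{-\alpha}\,.
\end{equation}

\noindent\textbf{Conclusion.} The function $\theta_k=\Lambda^{-1}\int_0^{w_k}(1-s/\Lambda)_+\dd s$ takes values in $[0,\frac12]$, and $f_k=(\dot\theta_k)_+$. By \eqref{eq:AB}, $(\dot\theta_k)_-\le1/\tau$. Hence $\int_\tau^Tf_k\dd t\le\frac32$ for each $k$. We insert the elementary bound $G_k\le r^{-1}+r^\alpha G_k^{1+\alpha}$ into \eqref{eq:duhamel}, where the sum has at most $3r$ terms. By \eqref{eq:localized} and \eqref{eq:adjoint},
\[
\Phi\le C+Cr^\alpha\sigma^{-\alpha}\,.
\]
Finally, $r^\alpha=C(\Lambda/\lambda)^{1/(2m)}$ by \eqref{eq:r}.
\end{proof}

\subsection{Dependence on the weights}

\begin{lemma}\label{lem:sigma}
Let $Y^\sigma$ solve \eqref{eq:weighted} with the weights \eqref{eq:sigma} and an initial vector that is independent of $\sigma$ and has positive second differences. Then, for all $\sigma\in(0,1]$ and $t>0$,
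\[
\|Y^\sigma(t)-Y^1(t)\|_{\ell^\infty}\le Ct^\alpha\,.
\]
\end{lemma}

\begin{proof}
The derivative $\xi=\partial_\sigma Y^\sigma$ vanishes for $t=0$ and at the boundary nodes. It solves
\[
(\sH\xi)_k=(-1)^kb_ku_k\,.
\]
We claim that, for every $\tau>0$,
\begin{equation}\label{eq:dyadic}
\|\xi(2\tau)\|_{\ell^\infty}\le\|\xi(\tau)\|_{\ell^\infty}+C\sigma^{-2\alpha}\tau^\alpha\,.
\end{equation}
Summing over $\tau=2^{-j}t$, $j\ge1$, then gives $\|\xi(t)\|_{\ell^\infty}\le C\sigma^{-2\alpha}t^\alpha$. Since $2\alpha<1$, an integration in $\sigma$ proves the lemma.

To prove \eqref{eq:dyadic}, take $\lambda$ from \eqref{eq:lambda} and truncate $u$ by setting
\[
U_k=(\lambda+w_k)^{-1/m}\quad(0\le k\le2n)\,,\qquad U_*=\lambda^{-1/m}=(\tau/\sigma)^\alpha\,.
\]
Then $0<U\le U_*$, and on $[\tau,2\tau]$ we have
\begin{equation}\label{eq:U}
\sH U\le0\,,\qquad 0\le b_k(u_k-U_k)\le\frac\lambda\sigma=\frac{U_*}\tau\,,\qquad(\dot U_k)_+\le\frac{U_*}\tau\,.
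\end{equation}
The first inequality holds because $U$ is a convex function of $w$ and $\sH w=0$. The second follows from $w^{-1/m}-(\lambda+w)^{-1/m}\le\frac\lambda mw^{-1-1/m}$, and the third from \eqref{eq:AB}.

To treat $(\dot U)_-$, let $\Lambda_j=2^j\lambda$. At a given point, let $j\ge1$ be the smallest integer with $w_k\le\Lambda_j/2$. Then $\lambda+w_k\ge\Lambda_j/4$, so that
\[
(\dot U_k)_-=\tfrac1m(\lambda+w_k)^{-1-1/m}(\dot w_k)_+\le C\Lambda_j^{-1/m}f_k^{\Lambda_j}\,.
\]
Lemma \ref{lem:key} now yields
\begin{equation}\label{eq:PU}
\sP[(\dot U)_-]\le C\sigma^{-\alpha}U_*\sum_{j\ge1}2^{-j/m}\,2^{j/(2m)}\le C\sigma^{-\alpha}U_*\,.
\end{equation}

Next we remove the oscillating source by a corrector. Let $g_k=\xi_k+\frac12U_k$ for odd $k$, and $g_k=\xi_k$ for even $k$. The second difference of $g-\xi$ equals $-U_k$ at odd nodes and $U_k+\frac12\Delta_kU$ at even interior nodes. Using $b_k\Delta_kU=\dot U_k-(\sH U)_k$, we find
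\[
(\sH g)_k=\begin{dcases}-b_k(u_k-U_k)+\tfrac12\dot U_k&\text{for odd }k,\\ \phantom{-}b_k(u_k-U_k)-\tfrac12\dot U_k+\tfrac12(\sH U)_k&\text{for even }k.\end{dcases}
\]
By \eqref{eq:U}, the function
\[
\Theta=\|g(\tau)\|_{\ell^\infty}+\frac{3U_*}{2\tau}(t-\tau)+\frac12(U_*-U)+\frac12\sP[(\dot U)_-]
\]
satisfies $\sH\Theta\ge|\sH g|$. Also $\Theta\ge|g|$ for $t=\tau$ and at the boundary nodes. Hence $|g|\le\Theta$ on $[\tau,2\tau]$. Together with \eqref{eq:PU} and $|g-\xi|\le U_*/2$, this proves \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Linfty}]
By \eqref{eq:timechange} we may assume $h=2$, and by continuity that $\bx(0)$ is strictly ordered. For small $\eta>0$, place $2n$ particles at the points $x_i(0)$ and $x_i(0)+\eta$, and take their partial sums as the initial vector. Let $Y^{\sigma,\eta}$ be the corresponding solutions of \eqref{eq:weighted}, \eqref{eq:sigma}. By Lemma \ref{lem:sigma},
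\begin{equation}\label{eq:etaeta}
\|Y^{\eta,\eta}(t)-Y^{1,\eta}(t)\|_{\ell^\infty}\le Ct^\alpha\,.
\end{equation}
As $\eta\to0$, we have $Y^{1,\eta}_k(t)\to\cY[\bx^\sharp(t)](k)$ by the continuity of the flow.

Now consider $Y=Y^{\eta,\eta}$. For odd $k$ we have $\ddt\Delta_kY\le2w_k=2\eta^m(\Delta_kY)^{-m}$, and so
\begin{equation}\label{eq:odd}
0<(\Delta_kY(t))^{m+1}\le\eta^{m+1}+2(m+1)\eta^mt\,.
\end{equation}
For even interior $k$,
\[
(2-\eta)u_k=\Delta_kY=\tfrac12(Y_{k+2}+Y_{k-2}-2Y_k)-\tfrac12(\Delta_{k-1}Y+\Delta_{k+1}Y)\,.
\]
By \eqref{eq:odd}, the even components therefore solve a perturbation, vanishing as $\eta\to0$, of the system
\[
\dot Y_k=-\big(\tfrac14(Y_{k+2}+Y_{k-2}-2Y_k)\big)^{-m}\,.
\]
This system is solved by $\cY[\bx(t)](k)$, and its right-hand side is smooth near that trajectory. By Gronwall's lemma, $Y_k(t)\to\cY[\bx(t)](k)$ for even $k$. The same holds for odd $k$, by \eqref{eq:odd} and because $\cY[\bx(t)]$ is affine on $[k-1,k+1]$.

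Passing to the limit in \eqref{eq:etaeta} gives $|\cY[\bx(t)]-\cY[\bx^\sharp(t)]|\le Ct^\alpha$ at all integers in $[0,2n]$. Both functions are affine between consecutive integers. The bound thus holds everywhere, and their slopes differ by at most $2Ct^\alpha$.
\end{proof}

\section{$L^1$ estimate under refinement}\label{sec:L1}

\begin{proposition}\label{prop:L1}
For every solution $\bx$ of $\Sch(n,h)$ and every $T>0$,
\[
\big\|\cX[\bx(T)]-\cX[\bx^\sharp(T)]\big\|_{L^1}\le Ch\big(\cL[\bx(0)]+\eps(nh,T)\big)\,.
\]
\end{proposition}

The proof combines a consistency estimate with a smoothing estimate. The former is not integrable at $t=0$, and we use it only on $[T/2,T]$. The latter converts the uniform bound of Proposition \ref{prop:Linfty} at time $T/2$ into an $L^1$ bound at time $T$.

Both rely on the following observation. For a solution of $\Sch(n,1)$ we have $\sum_ku_k=\cL[\bx]$ and $\sum_k\dot u_k=w_1+w_{n-1}\ge0$. So \eqref{eq:AB} implies
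\begin{equation}\label{eq:TV}
w_1+w_{n-1}+\sum_k|\dot u_k|\le2\sum_k(\dot u_k)_+\le\frac{2\alpha}t\cL[\bx(t)]\,.
\end{equation}

\begin{lemma}[Consistency]\label{lem:consistency}
Let $\bx$ solve $\Sch(2n,1)$. Then $y_i=x_{2i}$, $0\le i\le n-1$, solves $\Sch(n,2)$ up to an error $f$ with $\|f(t)\|_{\ell^1}\le C\cL[\bx(t)]/t$.
\end{lemma}

\begin{proof}
Put $w_{-1}=0$ and $v_j=w_j-w_{j+1}$, so that $v_j=\dot x_j$ for $j\ge0$. By \eqref{eq:TV},
\[
V:=w_{2n-1}+\sum_{j=0}^{2n-1}|v_j-v_{j-1}|\le\frac Ct\cL[\bx(t)]\,.
\]
We use the functions $\kappa$ and $s$ of Lemma \ref{lem:mean} in the Appendix. For $0\le i\le n$, let $\kappa_i$ and $s_i$ be their values at $(w_{2i-1},w_{2i})$. The role of $w_i$ in $\Sch(n,2)$ is played by
\[
P_i=\Big(\frac{y_i-y_{i-1}}2\Big)^{-m}=\frac{w_{2i-1}+w_{2i}}2-\kappa_i\,,\qquad 1\le i\le n-1\,.
\]
The last expression vanishes for $i=0$ and $i=n$, as required. Consequently
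\[
f_i=v_{2i}-\tfrac12(P_i-P_{i+1})=-\tfrac14(v_{2i-1}-2v_{2i}+v_{2i+1})+\tfrac12(\kappa_i-\kappa_{i+1})\,.
\]
As $\kappa=|s|$, it suffices to show that $\sum_i|s_{i+1}-s_i|\le CV$.

Let $(a,b)=(w_{2i-1},w_{2i})$. The linear extrapolation $(2b-a,3b-2a)$ differs from $(w_{2i+1},w_{2i+2})$ by at most $C(|v_{2i}-v_{2i-1}|+|v_{2i+1}-v_{2i}|)$. By Lemma \ref{lem:mean},
\[
s_{i+1}-s_i\le C\big(|v_{2i}-v_{2i-1}|+|v_{2i+1}-v_{2i}|\big)\,.
\]
Since $s_0=0$ and $s_n=-w_{2n-1}/2$, we conclude that
\[
\sum_{i=0}^{n-1}|s_{i+1}-s_i|=2\sum_{i=0}^{n-1}(s_{i+1}-s_i)_++s_0-s_n\le CV\,.\qedhere
\]
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $\bx,\bx'$ solve $\Sch(n,h)$, with strictly ordered initial data that have the same center of mass. Let $T>0$ and $L\ge\max\{\cL[\bx(0)],\cL[\bx'(0)],\eps(nh,T)\}$. Then
\[
\big\|\cX[\bx(T)]-\cX[\bx'(T)]\big\|_{L^1}\le\frac{CL}{\eps(h,T)}\big\|\cY[\bx(0)]-\cY[\bx'(0)]\big\|_{L^\infty}\,.
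\]
\end{lemma}

\begin{proof}
By \eqref{eq:timechange} we may assume $h=1$. Denote the $L^\infty$ norm on the right by $\eta$. For $\theta\in[0,1]$, let $\bx^\theta$ be the solution starting from $(1-\theta)\bx(0)+\theta\bx'(0)$. By \eqref{eq:apriori}, its length is at most $CL$ on $[0,T]$. Let
\[
g_k=\partial_\theta\cY[\bx^\theta](k)\,,\qquad e_i=g_{i+1}-g_i=\partial_\theta x_i^\theta\,.
\]
Then $\sH g=0$ along $\bx^\theta$ and $g_0=g_n=0$, so $|g|\le\eta$. It suffices to show that $\|e(T)\|_{\ell^1}\le C\eta L/T^\alpha$ for every $\theta$. Since $e$ solves a system of the form \eqref{eq:ds}, it is enough to prove this bound at a single time $t\le T$.

Put $\Gamma_k=e_k^2+e_{k-1}^2$, so that $2g_k\Delta_kg=\Delta_k(g^2)-\Gamma_k$. From $u_kb_k=mw_k$, $\Delta_kw=-\dot u_k$ and \eqref{eq:byparts} we get
\[
\ddt\sum_ku_kg_k^2=-(m-1)\sum_k\dot u_kg_k^2-m\sum_kw_k\Gamma_k\,.
\]
We integrate over $[T/2,T]$ and use \eqref{eq:TV}. This gives a time $t\in[T/2,T]$ at which $\sum_kw_k\Gamma_k\le C\eta^2L/T$.

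At this time, there are at most $CL/T^\alpha$ indices with $u_k\ge T^\alpha$, and $\Gamma_k\le8\eta^2$ for each of them. For the other indices, the Cauchy--Schwarz inequality gives
\[
\sum_{u_k<T^\alpha}\sqrt{\Gamma_k}\le\Big(\sum_kw_k\Gamma_k\Big)^{1/2}\Big(\sum_{u_k<T^\alpha}u_k^m\Big)^{1/2}\le C\eta\Big(\frac LT\Big)^{1/2}\big(T^{(m-1)\alpha}L\big)^{1/2}=\frac{C\eta L}{T^\alpha}\,.
\]
Since $\|e\|_{\ell^1}\le\sum_k\sqrt{2\Gamma_k}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
Again we may assume $h=2$. Let $L=\cL[\bx(0)]+\eps(nh,T)$. By \eqref{eq:apriori}, the lengths of $\bx$ and $\bx^\sharp$ are at most $CL$ on $[0,T]$. On $[T/2,T]$, let $\hat\bx$ be the solution of $\Sch(n,2)$ with
\[
\hat x_i(T/2)=\tfrac12\big(x^\sharp_{2i}(T/2)+x^\sharp_{2i+1}(T/2)\big)\,.
\]
At time $T/2$, the functions $\cY[\hat\bx]$ and $\cY[\bx^\sharp]$ agree at even integers. So Proposition \ref{prop:Linfty} gives $\|\cY[\hat\bx]-\cY[\bx]\|_{L^\infty}\le CT^\alpha$ at that time. The center of mass is conserved, so it is the same for $\hat\bx$ and $\bx$. Lemma \ref{lem:smoothing}, applied from time $T/2$ on, yields
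\[
\big\|\cX[\hat\bx(T)]-\cX[\bx(T)]\big\|_{L^1}\le CL\,.
\]
Now let $y_i=x^\sharp_{2i}$. Then $\|\by(T/2)-\hat\bx(T/2)\|_{\ell^1}\le CL$. Lemmas \ref{lem:contraction}(a) and \ref{lem:consistency} give $\|\by(T)-\hat\bx(T)\|_{\ell^1}\le CL$. Finally,
\[
\big\|\cX[\by(T)]-\cX[\bx^\sharp(T)]\big\|_{L^1}=\sum_i\big(x^\sharp_{2i+1}(T)-x^\sharp_{2i}(T)\big)\le CL\,.
\]
The triangle inequality completes the proof.
\end{proof}

\section{Proof of the error estimates}\label{sec:error}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=N+1$, and let $\by^0$ solve $\Sch(n,1/n)$ with the initial positions $\bar x_i$. By \eqref{eq:timechange}, $\bx^{(N)}(t)=\by^0((n/N)^{m-1}t)$. So \eqref{eq:apriori} gives
\[
\max_i|x_i^{(N)}(t)-y_i^0(t)|\le\frac{Ct^\alpha}N\le C\min\Big\{\eps_N(t),\frac{\ell(t)}N\Big\}.
\]
Define $\by^{l+1}=(\by^l)^\sharp$ for $l\ge0$. Thus $\by^l$ solves $\Sch(2^ln,h_l)$ with $h_l=2^{-l}/n$, and $\cX[\by^l(0)]=X_{\mu^{(N)}(0)}$. Both $h_l$ and $\eps(h_l,t)$ decrease geometrically in $l$. Summing Propositions \ref{prop:Linfty} and \ref{prop:L1}, we get for all $l$
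\begin{equation}\label{eq:allscales}
\big\|X_{\mu^{(N)}(t)}-\cX[\by^l(t)]\big\|_{L^\infty}\le C\eps_N(t)\,,\qquad\big\|X_{\mu^{(N)}(t)}-\cX[\by^l(t)]\big\|_{L^1}\le\frac{C\ell(t)}N\,.
\end{equation}
On $(0,1)$ the $L^1$ norm is bounded by the $L^\infty$ norm. By H\"older's inequality, the $L^p$ norm of the same difference is therefore bounded by the last term in \eqref{eq:main_b}.

\smallskip
\noindent\textbf{Proof of (b).} We may assume that $d_p(\mu^{(N)}(0),\bar\rho)<\infty$, so that $\bar X\in L^p(0,1)$. Let $\tilde\by^l$ solve $\Sch(2^ln,h_l)$, starting from the averages of $\bar X$ over the intervals $(jh_l,(j+1)h_l)$. By Lemma \ref{lem:contraction}(a) and Jensen's inequality,
\[
\big\|\cX[\tilde\by^l(t)]-\cX[\by^l(t)]\big\|_{L^p}\le\big\|\cX[\tilde\by^l(0)]-\cX[\by^l(0)]\big\|_{L^p}\le d_p\big(\mu^{(N)}(0),\bar\rho\big)\,.
\]
By Proposition \ref{prop:conv}, $\cX[\tilde\by^l(t)]\to X(t,\cdot)$ almost everywhere as $l\to\infty$. Now \eqref{eq:main_b} follows from \eqref{eq:allscales} and the lower semicontinuity of the $L^p$ norm under almost everywhere convergence.

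\smallskip
\noindent\textbf{Proof of (a).} This time let $\tilde\by^l$ start from $\tilde y^l_j(0)=\bar X((j+\frac12)h_l)$, and put $r=2^l$. The hypothesis on the $\bar x_i$ implies
\[
\tilde y^l_{j-r}(0)\le y^l_j(0)\quad\text{and}\quad y^l_{j-r}(0)\le\tilde y^l_j(0)\qquad\text{for all }j\ge r\,.
\]
We apply Lemma \ref{lem:local} in both directions, with $rh_l=1/n$, and then use \eqref{eq:allscales}. For $z\in I_i$ this gives
\[
\big|x_i^{(N)}(t)-\cX[\tilde\by^l(t)](z)\big|\le\big|\bar x_i-\cX[\tilde\by^l(0)](z)\big|+C\eps_N(t)\,.
\]
Let $l\to\infty$. By Proposition \ref{prop:conv}, we obtain \eqref{eq:main_a} at all common continuity points of $\bar X$ and $X(t,\cdot)$ in $I_i$. By right-continuity, it holds on all of $I_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $1\le i\le N$ we have $\frac i{N+1}<\frac iN\le\frac{i+1}{N+1}$. So the sampling satisfies the hypothesis of Theorem \ref{thm:main}(a). The first two estimates follow from \eqref{eq:main_a} by letting $z\uparrow i/N$ for $i\ge1$, and $z\downarrow0$ for $i=0$.

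Summing the oscillations of $\bar X$ over the intervals $I_i$ gives $d_1(\mu^{(N)}(0),\bar\rho)\le\diam\supp\bar\rho/(N+1)$. The distribution functions of $\rho^{(N)}(t)$ and $\mu^{(N)}(t)$ differ by at most $1/N$, and they agree outside an interval of length $C\ell(t)$. Hence $d_1(\rho^{(N)}(t),\mu^{(N)}(t))\le C\ell(t)/N$. The last estimate now follows from \eqref{eq:main_b} with $p=1$.
\end{proof}

\section{Optimality of the rates}\label{sec:optimal}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
\textbf{Proof of (a).} The function
\[
\Big(\frac{(m-1)\,x_+^2}{2m(m+1)(T_*-t)}\Big)^{1/(m-1)}
\]
solves \eqref{eq:PME} for $t<T_*$. For $T_*=\frac{m-1}{2m(m+1)}\big(\frac{m-1}{m+1}\big)^{m-1}$ it dominates $\bar\rho$ at $t=0$. By the comparison principle \cite{Vazquez}, $\inf\supp\rho(t)\ge0$ for $t<T_*$.

On the other hand, $\bar X(z)=z^{(m-1)\alpha}$. So $x_0^{(N)}(0)=0$, and the first gap $d=x_1^{(N)}-x_0^{(N)}$ satisfies $d(0)^{m+1}=N^{1-m}$. From $\dot d\le2N^{1-m}d^{-m}$ we get $d(t)^{m+1}\le N^{1-m}(1+2(m+1)t)$. Therefore
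\[
-x_0^{(N)}(t)=N^{1-m}\int_0^td(s)^{-m}\dd s\ge\tfrac12\big[(1+2(m+1)t)^\alpha-1\big]N^{-(m-1)\alpha}\,.
\]

\smallskip
\noindent\textbf{Proof of (b).} Let $n=N+1$, $\eps=n^{-(m-1)\alpha}$ and $J=\lfloor1/\eps\rfloor$, so that $1/(2\eps)\le J\le n-1$. Put $\bar x_i=3\zeta_m\eps\,i$ for $i<J$, and $\bar x_i=6\zeta_m$ for $i\ge J$. Up to time $1$, the solution with datum $\mu^{(N)}(0)$ is a sum of Barenblatt solutions with disjoint supports. In particular,
\[
X(1,z)=\bar x_i+\eps X_B(nz-i)\qquad\text{for }z\in I_i,\ i<J\,.
\]
The pseudo-inverse of $\mu^{(N)}(1)$ is constant on each $I_i$, whereas $X_B$ has a positive $L^1$ distance from the constants. Hence
\[
d_p\big(\mu^{(N)}(1),\rho(1)\big)\ge c\,\eps\,(J/n)^{1/p}\ge c\,\eps\,(\eps n)^{-1/p}=c\,n^{-\gamma_p}\ge cN^{-\gamma_p}\,.\qedhere
\]
\end{proof}

The argument for (b) uses only that $\mu^{(N)}(1)$ consists of $N+1$ equal point masses. No other method with that many equal particles can therefore achieve a better order, uniformly in the data.

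\appendix

\section{An elementary lemma}

Define $\kappa:\R^2\to\R$ by
\[
\kappa(a,b)=\frac{a+b}2-\Big(\frac{a^{-1/m}+b^{-1/m}}2\Big)^{-m}\quad\text{if }a,b>0\,,\qquad\kappa(a,b)=\frac{|a-b|}2\quad\text{otherwise},
\]
and let $s(a,b)=\sgn(b-a)\,\kappa(a,b)$.

\begin{lemma}\label{lem:mean}
We have $\kappa=|s|$, the function $s$ is Lipschitz continuous with a constant depending only on $m$, and $s(2b-a,3b-2a)\le s(a,b)$ for all $a,b\in\R$.
\end{lemma}

\begin{proof}
For $a,b>0$, let $Q=\big(\frac12(a^{-1/m}+b^{-1/m})\big)^{-m}$. Then $Q\le\frac12(a+b)$, with equality for $a=b$, and $Q\le2^m\min\{a,b\}$. So $\kappa$ is nonnegative and continuous on $\R^2$, and it vanishes on the diagonal. Moreover $\partial_aQ=\frac12(Q/a)^{1+1/m}\in[0,2^m]$, and likewise for $b$. Hence $\kappa$ and $s$ are Lipschitz continuous. By Jensen's inequality,
\[
\partial_aQ+\partial_bQ\ge\Big(\tfrac12(Q/a)^{1/m}+\tfrac12(Q/b)^{1/m}\Big)^{m+1}=1\,.
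\]
Thus $y\mapsto\kappa(a+y,b+y)$ is nonincreasing on $\R$. Comparing $y=2(b-a)$ with $y=0$ gives the last claim.
\end{proof}

\end{document}
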